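\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pone}{\ensuremath{\mathcal{P}_1}}
\newcommand{\Ptwo}{\ensuremath{\mathcal{P}_2}}
\newcommand{\MPi}{\underline{\mathsf{MP}}}
\newcommand{\MPs}{\overline{\mathsf{MP}}}
\newcommand{\EMPi}{\mathsf{E}\cap\MPi}
\newcommand{\EMPs}{\mathsf{E}\cap\MPs}
\newcommand{\energy}{\mathsf{Energy}}
\newcommand{\eps}{\varepsilon}

\title{Energy mean-payoff games: a short proof by pricing energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

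\begin{document}
\maketitle

\begin{abstract}
In an energy mean-payoff game, the first player must keep one sum of weights bounded from below while securing a positive, or nonnegative, long-run average of a second weight. Bruy\`ere, Hautem, Randour and Raskin proved that these games are in co-NP and determined the kind of memory that each player needs. We give a short proof of their theorem that uses only one-dimensional mean-payoff games and linear programming. The two weights are merged by putting a price on energy. Either some fixed price lets the second player win from some vertex without memory, or the first player wins everywhere by adjusting the price to the current energy level. The proof also gives a pseudo-polynomial algorithm for non-strict thresholds and a pseudo-polynomial memory bound for strict ones.
\end{abstract}

\section{Introduction}

Games on weighted graphs model controllers that must meet quantitative requirements against a hostile environment. A \emph{mean-payoff} objective~\cite{EM79,ZP96} constrains the long-run average of the weights. An \emph{energy} objective~\cite{CAHS03} asks that their running sum, added to an initial credit, never be negative. \emph{Energy mean-payoff games} give each edge two weights and ask the protagonist \Pone{} to meet an energy objective for the first and a mean-payoff objective for the second, against an antagonist \Ptwo.

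These games were solved by Bruy\`ere, Hautem, Randour and Raskin~\cite{BHRR19}. Their main theorem states that deciding the winner is in co-NP and that winning strategies can be constructed for both players. If the mean-payoff threshold is strict, pseudo-polynomial time and exponential memory are enough. If it is not, \Pone{} may need infinite memory. Their proof has four parts. One-player games are characterized by special cycles and multicycles, which are detected with the algorithm of~\cite{KS88}. An induction on edges shows that \Ptwo{} needs no memory. The strict case is reduced to four-dimensional energy games, which are solved in~\cite{JLS15}. Finally, the non-strict case is treated by chaining infinitely many strategies for the strict case, while keeping track of their minimal credits.

\paragraph{Main contributions.}
We prove the whole theorem (Theorem~\ref{thm:main}) by one argument, which needs none of these four parts. For a \emph{price} $\lambda\ge0$, consider the ordinary mean-payoff game with weights $\lambda w_1+w_2$. If \Ptwo{} wins it from some vertex, then his memoryless strategy also wins the energy mean-payoff game from that vertex. We discard such vertices as long as there are any. In what remains, \Pone{} has a good memoryless strategy for each price. She plays in rounds, and in each round she uses the strategy for a price that decreases linearly with her energy. When energy is scarce, the price is so high that her strategy has no energy-losing cycle. Over time, energy is bought and sold at nearly the same prices, so these trades cancel and the payoff is left. Rounds of constant length settle the strict case, and rounds of growing length settle the non-strict case (Propositions~\ref{prop:strict} and~\ref{prop:nonstrict}).

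The argument gives somewhat more than the theorem of~\cite{BHRR19} states. Pseudo-polynomial time is obtained for non-strict thresholds too, the memory bound is pseudo-polynomial, and the initial credit is explicit. The one-player results of~\cite{BHRR19} follow as Corollary~\ref{cor:one}.

\paragraph{Related work.}
Two ideas are borrowed. The first is the hyperplane separation technique of Chatterjee and Velner~\cite{CV13} for conjunctions of mean-payoff objectives, which is in the spirit of Blackwell's approachability~\cite{Bla56}. They reduce to weighted sums of the dimensions, and let \Pone{} alternate in rounds between memoryless strategies chosen according to the accumulated weights. We follow this outline. Their objectives concern only limit averages, whereas an energy objective constrains every prefix. The second idea comes from Lyapunov optimization of stochastic networks. Huang and Neely~\cite{HN13} use the missing charge of a battery as the price of energy, and bound the loss of utility with a quadratic potential. Lemma~\ref{lem:payoff} is that calculation, carried out for rounds of a game. Our contribution is to combine the two ideas so that they decide energy mean-payoff games exactly.

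Half-spaces also underlie the algorithms for multi-dimensional energy games in~\cite{CJLS17,JLS15}. Dantam and Mayr~\cite{DM24} study energy mean-payoff objectives in Markov decision processes, using a capped energy counter and a recovery mode; our strategy has both features. No result of the papers in these two paragraphs is used below.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} gives the definitions and recalls the one-dimensional case. Section~\ref{sec:one} presents a certificate that \Pone{} loses a one-player game. Section~\ref{sec:two} states and proves the main theorem.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Game structures.}
A \emph{game structure} $G=(V,V_1,V_2,E,w)$ consists of a finite directed graph $(V,E)$ in which each vertex has a successor, a partition of $V$ into the vertices $V_1$ of \Pone{} and $V_2$ of \Ptwo, and weights $w=(w_1,w_2)\colon E\to\Z^2$ written in binary. It is a \emph{player-1 game structure} if \Ptwo{} has no choices to make. Let $W\ge1$ be the least positive integer bounding the absolute values of the weights, and put
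\[
n=|V|,\qquad B=nW,\qquad f_\lambda=\lambda w_1+w_2\quad(\lambda\ge0).
\]
\emph{Pseudo-polynomial} means polynomial in $n$ and $W$. A \emph{play} $\rho$ is an infinite path, and $\rho[0,k]$ is its prefix with $k$ edges. The weight of a finite path is the sum of the weights of its edges. \emph{Cycles} are always simple, so a cycle $C$ has length $|C|\le n$ and satisfies $|w_1(C)|,|w_2(C)|\le B$. A \emph{component} is a strongly connected component that contains a cycle.

Deleting cycles from a finite path eventually leaves fewer than $n$ edges. Hence, in any subgraph of $G$ and for any real edge weights $f$ with $|f|\le N$,
\begin{equation}\label{eq:path}
\text{if $f(C)\ge0$ for all cycles $C$, then $f(\pi)\ge-nN$ for all finite paths $\pi$.}
\end{equation}

\paragraph{Strategies.}
A \emph{strategy} of a player chooses a successor after each finite path that ends in one of that player's vertices. It has \emph{memory size} $M$ if its choice depends only on the current vertex and on the state of an $M$-state deterministic automaton that has read the previous vertices. It is \emph{memoryless} if $M=1$. For a memoryless strategy $\sigma$, we obtain $G(\sigma)$ from $G$ by keeping, at the vertices of the player concerned, only the edges chosen by $\sigma$.

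\paragraph{Objectives.}
Throughout, $\sim$ is a fixed relation in $\{>,\ge\}$, and $\not\sim$ is its negation. For a credit $c_0\in\N$, a play $\rho$ satisfies $\energy_1(c_0)$ if $c_0+w_1(\rho[0,k])\ge0$ for all $k$. Let $\MPi_2(\rho)$ and $\MPs_2(\rho)$ be the limit inferior and the limit superior of $w_2(\rho[0,k])/k$. The play satisfies $\MPi_2(\sim0)$ if $\MPi_2(\rho)\sim0$, and similarly for $\MPs_2(\sim0)$. A strategy of \Pone{} \emph{wins} from $v_0$ if all plays from $v_0$ consistent with it satisfy the objective. A strategy of \Ptwo{} wins if none does.

\paragraph{Decision problems.}
Given $G$ and $v_0\in V$, the problem $\EMPi^{\sim0}$ asks whether, for some $c_0$, \Pone{} wins $\energy_1(c_0)\cap\MPi_2(\sim0)$ from $v_0$. The problem $\EMPs^{\sim0}$ is the same with $\MPs_2$. Since $\MPi_2\le\MPs_2$, it suffices to let \Pone{} win for $\MPi_2$ and to let \Ptwo{} win for $\MPs_2$.

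\paragraph{One-dimensional games.}
Ordinary mean-payoff games have optimal memoryless strategies, and values and strategies can be computed in pseudo-polynomial time. We use this classical result in the following form, where $X$ is the set of vertices of value $\sim0$.

\begin{theorem}[\cite{EM79,ZP96}]\label{thm:mp}
Let $H$ be a game structure with a single integer weight function $f$. In time polynomial in the size of its graph and in $\max|f|$, one can compute a partition $(X,Y)$ of its vertices and memoryless strategies $\sigma$ of \Pone{} and $\tau$ of \Ptwo{} such that:
\begin{itemize}
\item no edge of $H(\sigma)$ leaves $X$, and all cycles $C$ of $H(\sigma)$ in $X$ have $f(C)\sim0$;
\item no edge of $H(\tau)$ leaves $Y$, and all cycles $C$ of $H(\tau)$ in $Y$ have $f(C)\not\sim0$.
\end{itemize}
\end{theorem}

\paragraph{Introductory example.}
The following family supplies the lower bounds on memory. Its member $G_{0,1}$ is the example of~\cite[Figure~2]{BHRR19}.

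\begin{example}\label{ex:memory}
For $s\in\{0,1\}$ and $N\ge1$, let $G_{s,N}$ have two vertices $v_0,v_1$, both belonging to \Pone. There is a loop of weight $(1,-1)$ on $v_0$, a loop of weight $(-1,1+s)$ on $v_1$, and an edge of weight $(0,-N)$ in each direction between them.

Suppose that \Pone{} wins one of the four problems with memory size $M$. The play then ends by repeating a closed path $\pi$ with $|\pi|\le2M$, $w_1(\pi)\ge0$ and $w_2(\pi)\ge0$. Neither loop alone has these properties, so $\pi$ uses both connecting edges. Therefore
\[
0\le w_1(\pi)+w_2(\pi)\le s|\pi|-2N .
\]
So finite memory never wins in $G_{0,N}$, and winning in $G_{1,N}$ requires $M\ge N$. We will see in Section~\ref{sec:proof} that \Pone{} does win $G_{0,N}$ for the non-strict threshold and $G_{1,N}$ for the strict one.
\end{example}

\section{One-player setting}\label{sec:one}

One price per component is enough to certify that \Pone{} loses when she plays alone. That such a certificate always exists when she loses will be a special case of the two-player analysis.

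\begin{definition}
A player-1 game structure is \emph{blocked} from $v_0$ if for each component $S$ reachable from $v_0$ there is a real $\lambda\ge0$ such that all cycles $C$ in $S$ have $f_\lambda(C)\not\sim0$.
\end{definition}

\begin{proposition}\label{prop:blocked}
If a player-1 game structure is blocked from $v_0$, then no play from $v_0$ satisfies $\energy_1(c_0)\cap\MPs_2(\sim0)$, whatever $c_0$. Being blocked is decidable in polynomial time.
\end{proposition}

\begin{proof}
All cycles of a component $S$ have $f_\lambda(C)\not\sim0$ if and only if there are a number $\mu\not\sim0$ and a function $h\colon S\to\mathbb{R}$ with
\begin{equation}\label{eq:potential}
f_\lambda(u,v)\le\mu+h(u)-h(v)\qquad\text{for all edges $(u,v)$ in $S$.}
\end{equation}
For ``if'', sum along a cycle. For ``only if'', let $\mu$ be the largest mean $f_\lambda(C)/|C|$ of a cycle in $S$, and let $h(u)$ be the largest $(f_\lambda-\mu)$-weight of a finite path in $S$ starting at $u$.

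A play $\rho$ from $v_0$ eventually stays in some component, so summing~\eqref{eq:potential} gives $f_\lambda(\rho[0,k])\le\mu k+O(1)$. If $\rho$ satisfies $\energy_1(c_0)$, then $w_2(\rho[0,k])\le f_\lambda(\rho[0,k])+\lambda c_0$. Hence $\MPs_2(\rho)\le\mu$, and $\MPs_2(\rho)\not\sim0$.

Finally, \eqref{eq:potential} is linear in $(\lambda,\mu,h)$. To test a component, minimize $\mu$ subject to~\eqref{eq:potential}, $\lambda\ge0$ and $\mu\ge-1$, and compare the optimum with $0$. This linear program is solvable in polynomial time~\cite{Kha79}.
\end{proof}

\section{Two-player setting}\label{sec:two}

We can now state the theorem of~\cite{BHRR19}, with the additions announced in the introduction.

\begin{theorem}\label{thm:main}
For ${\sim}\in\{>,\ge\}$, the problems $\EMPi^{\sim0}$ and $\EMPs^{\sim0}$ have the same answer. They are in co-NP and can be solved in pseudo-polynomial time. Moreover:
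\begin{itemize}
\item if the answer is {\sf No}, one memoryless strategy of \Ptwo{} wins for all initial credits;
\item if the answer is {\sf Yes}, \Pone{} wins with initial credit $nW$;
\item for $>$, pseudo-polynomial (hence at most exponential) memory is enough for \Pone;
\item for $\ge$, there are games that \Pone{} wins only with infinite memory.
\end{itemize}
Winning strategies can be effectively constructed for both players in all cases.
\end{theorem}

We compute a set $U\subseteq V$, and show first that \Ptwo{} wins outside $U$ and then that \Pone{} wins inside.

\subsection{Memoryless winning strategies for \Ptwo}\label{sec:peel}

Only the following finite set of prices has to be tried:
\[
F=\{p/q \mid p,q\in\Z,\ 0\le p\le2B,\ 1\le q\le2B\}.
\]
Start with $U=V$, and write $G[U]$ for the restriction of $G$ to $U$. Repeat the following step while $U\ne\emptyset$.
\begin{quote}
For each $\lambda=p/q\in F$, apply Theorem~\ref{thm:mp} to $G[U]$ with the weights $qf_\lambda=pw_1+qw_2$. If $Y$ is empty for every $\lambda$, stop. Otherwise choose one $\lambda$ with $Y\neq\emptyset$, and replace $U$ by $X=U\setminus Y$.
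\end{quote}
By the first item of Theorem~\ref{thm:mp}, it remains true that every vertex of $U$ has a successor in $U$ and that \Ptwo{} has no edge leaving $U$. In particular, $G[U]$ is always a game structure. There are at most $n$ steps, each solving $O(B^2)$ games with weights bounded by $4BW$, so the procedure takes pseudo-polynomial time. From now on, $U$ denotes the final set.

\begin{proposition}\label{prop:P2}
The procedure yields a memoryless strategy $\tau$ of \Ptwo{} such that $G(\tau)$ is blocked from every $v_0\notin U$.
\end{proposition}

\begin{proof}
Let $Y_i$ be the set removed at step $i$, with its price $\lambda_i$ and its strategy $\tau_i$. Let $\tau$ agree with $\tau_i$ on $Y_i$, and be arbitrary on $U$. By the second item of Theorem~\ref{thm:mp}, every edge of $G(\tau)$ from $Y_i$ either stays in $Y_i$ or goes to a set removed earlier. So each component of $G(\tau)$ reachable from $v_0$ lies in a single $Y_i$, and its cycles have $f_{\lambda_i}(C)\not\sim0$.
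\end{proof}

\subsection{Strategies for \Pone: the common construction}\label{sec:common}

Assume that $v_0\in U$. As \Ptwo{} cannot leave $U$, we work in $H=G[U]$. Put $\eps=1/(2nB)$ if $\sim$ is $>$, and $\eps=0$ if $\sim$ is $\ge$. We first pass from the prices in $F$ to all prices.

\begin{lemma}\label{lem:prices}
There are memoryless strategies $\sigma_\lambda$ $(\lambda\ge0)$ of \Pone{} in $H$ such that:
\begin{enumerate}
\item all cycles $C$ of $H(\sigma_\lambda)$ have $f_\lambda(C)\ge\eps|C|$;
\item $\sigma_\lambda=\sigma_{2B}$ for $\lambda\ge2B$, and all cycles $C$ of $H(\sigma_{2B})$ have $w_1(C)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g(\lambda)=\max_\sigma\min_C f_\lambda(C)$, where $\sigma$ ranges over the memoryless strategies of \Pone{} in $H$ and $C$ over the cycles of $H(\sigma)$. Since the procedure has stopped, $g(p/q)\sim0$ for all $p/q\in F$. As $g(p/q)$ is a multiple of $1/q$, it follows that $g\ge n\eps$ on $F$.

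Each map $\lambda\mapsto f_\lambda(C)$ is a line whose two coefficients are integers in $[-B,B]$. If two distinct such lines meet at some $\lambda\ge0$, then $\lambda\in F$. Between consecutive points of $F$ the order of the lines is therefore fixed, and $g$ coincides with one of them. As $\min F=0$ and $\max F=2B$, we get $g\ge n\eps$ on all of $[0,2B]$. For $\lambda$ in this interval, let $\sigma_\lambda$ attain the maximum in $g(\lambda)$. This gives item~1 for $\lambda\le2B$.

A cycle $C$ of $H(\sigma_{2B})$ has $2B\,w_1(C)\ge-w_2(C)\ge-B$, so the integer $w_1(C)$ is nonnegative. Thus $f_\lambda(C)\ge f_{2B}(C)$ for $\lambda\ge2B$, and $\sigma_{2B}$ serves for all these prices.
\end{proof}

\paragraph{The strategy.}
\Pone{} plays in \emph{rounds}, whose lengths form a nondecreasing sequence of positive integers to be chosen later. She keeps an integer counter $e$, initially equal to $B$. In a round of length $T$, she does the following:
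\begin{enumerate}
\item[(a)] set the price to $\lambda=4B-e/T^2$;
\item[(b)] follow $\sigma_\lambda$ while the next $T$ edges are played, and let $(x,y)$ be their total weight;
\item[(c)] replace $e$ by $\min(e+x,\,4BT^2)$.
\end{enumerate}
Since the lengths do not decrease, every round starts with $e\le4BT^2$, that is, with $\lambda\ge0$. Note also that $T$ edges change either sum of weights by at most $TW\le BT$. The next two lemmas concern an arbitrary play from $v_0$ consistent with this strategy.

\begin{lemma}\label{lem:energy}
The play satisfies $\energy_1(B)$, and every round has $\lambda\le4B$.
\end{lemma}

\begin{proof}
Call \emph{reserve} the value of $e$ at the start of the current round plus the energy gained since then. The reserve evolves like $B+w_1(\rho[0,k])$, except that (c) may lower it. Both claims follow if the reserve is never negative.

Call a round \emph{cautious} if it starts with $e\le2BT^2$. In any other round the reserve stays above $2BT^2-BT\ge B$, and it is still at least $B$ after (c). Hence each maximal sequence of consecutive cautious rounds starts with a reserve of at least $B$. During such a sequence, (c) never lowers the reserve, because $e+x\le3BT^2$. Moreover, all its prices are at least $2B$, so \Pone{} follows the single strategy $\sigma_{2B}$ throughout. By Lemma~\ref{lem:prices} and~\eqref{eq:path}, the reserve never falls more than $nW=B$ below its value at the start of the sequence.
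\end{proof}

\begin{lemma}\label{lem:payoff}
If a factor $\pi$ of the play consists of $r\ge0$ consecutive rounds of the same length $T$, followed by at most $T$ further edges, then
\[
w_2(\pi)\ge r(\eps T-6B^2)-9B^2T^2 .
\]
\end{lemma}

\begin{proof}
Consider one of the rounds, with price $\lambda\in[0,4B]$ and weight $(x,y)$. By Lemma~\ref{lem:prices}, we may apply~\eqref{eq:path} to $f_\lambda-\eps$ in $H(\sigma_\lambda)$. As $n\eps\le\frac12$, this gives
\begin{equation}\label{eq:round}
\lambda x+y\ \ge\ \eps T-(4B+1)B-n\eps\ \ge\ \eps T-\tfrac{11}{2}B^2 .
\end{equation}
Let $\lambda'$ be the value of $4B-e/T^2$ after (c). Then $\lambda'=\max(\lambda-x/T^2,0)$, so $\lambda'^2\le(\lambda-x/T^2)^2$. Expanding the square and using $|x|\le BT$, we obtain
\begin{equation}\label{eq:drift}
\lambda x\ \le\ \tfrac12T^2(\lambda^2-\lambda'^2)+\tfrac12B^2 .
\end{equation}
Subtracting~\eqref{eq:drift} from~\eqref{eq:round} yields
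\[
y\ \ge\ \eps T-6B^2-\tfrac12T^2(\lambda^2-\lambda'^2).
\]
Over the $r$ rounds, the last terms telescope and cost at most $\frac12T^2(4B)^2=8B^2T^2$. The further edges cost at most $BT\le B^2T^2$.
\end{proof}

\subsection{Strategies for \Pone: case of strict inequalities}

\begin{proposition}\label{prop:strict}
If $\sim$ is $>$ and $v_0\in U$, then \Pone{} wins $\energy_1(B)\cap\MPi_2(>0)$ from $v_0$ with pseudo-polynomial memory.
\end{proposition}

\begin{proof}
Give all rounds the length $T=14nB^3$, so that $\eps T=7B^2$. Lemma~\ref{lem:energy} gives the energy objective. By Lemma~\ref{lem:payoff}, $w_2(\rho[0,k])\ge\lfloor k/T\rfloor B^2-9B^2T^2$, so $\MPi_2(\rho)\ge B^2/T>0$. The strategy stores the counter $e\in[0,4BT^2]$, the position in the current round, the energy gained in that round (an integer in $[-BT,BT]$), and the previous vertex. The number of such states is polynomial in $n$ and $W$.
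\end{proof}

\subsection{Strategies for \Pone: case of non-strict inequalities}

\begin{proposition}\label{prop:nonstrict}
If $\sim$ is $\ge$ and $v_0\in U$, then \Pone{} wins $\energy_1(B)\cap\MPi_2(\ge0)$ from $v_0$.
\end{proposition}

\begin{proof}
For $T=1,2,\dots$, let \emph{stage} $T$ consist of $T^2$ rounds of length $T$. Lemma~\ref{lem:energy} again gives the energy objective. By Lemma~\ref{lem:payoff}, every initial part of stage $T$, including the whole stage, has $w_2$-weight at least $-15B^2T^2$. A prefix of the play that ends in stage $T$ thus has $w_2$-weight at least $-15B^2T^3$. Its length is at least $\sum_{j<T}j^3\ge(T-1)^4/4$. Hence $\MPi_2(\rho)\ge0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $v_0\in U$, then \Pone{} wins both problems with credit $B=nW$, by Propositions~\ref{prop:strict} and~\ref{prop:nonstrict}, and her memory is pseudo-polynomial in the strict case. If $v_0\notin U$, then the memoryless strategy $\tau$ wins both problems for all credits, by Propositions~\ref{prop:P2} and~\ref{prop:blocked}. So the procedure of Section~\ref{sec:peel} decides both problems in pseudo-polynomial time, and it constructs $\tau$. The strategy of \Pone{} is effective too: its prices are rational, and $\sigma_\lambda$ can be found by searching the finitely many memoryless strategies.

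Together with Proposition~\ref{prop:blocked}, this dichotomy shows that
\begin{equation}\label{eq:char}
\text{the answer is {\sf No}}\iff\text{$G(\tau)$ is blocked from $v_0$ for some memoryless $\tau$ of \Ptwo.}
\end{equation}
Guessing $\tau$ and running the test of Proposition~\ref{prop:blocked} gives membership in co-NP.

Finally, $G_{s,N}$ from Example~\ref{ex:memory} is strongly connected, and for every $\lambda$ the $f_\lambda$-weights of its two loops add up to $s$. So one of them is at least $s/2$. By~\eqref{eq:char}, \Pone{} wins $G_{0,N}$ for $\ge$ and $G_{1,N}$ for $>$. By Example~\ref{ex:memory}, she needs infinite memory in $G_{0,N}$.
\end{proof}

\begin{corollary}\label{cor:one}
For player-1 game structures, the four problems can be solved in polynomial time. Pseudo-polynomial memory is sufficient and in general necessary for $>$, and infinite memory is in general necessary for $\ge$.
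\end{corollary}

\begin{proof}
There is no $\tau$ to guess in~\eqref{eq:char}, so Proposition~\ref{prop:blocked} decides the problems. The memory bounds are given by Proposition~\ref{prop:strict} and by the games $G_{1,N}$ and $G_{0,N}$.
\end{proof}

\end{document}
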